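\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{theorem}

\theorembodyfont{\itshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\newenvironment{proof}{{\par\addvspace{0.1cm}\noindent \bf Proof. }}{\hfill$\Box$\par\medskip}

\def\a{\alpha}
\def\an{{\alpha-m}}
\def\e{\varepsilon}
\def\Om{\varOmega}
\def\RR{\mathbb{R}}
\def\Int{\varOmega^{\circ}}

\title{\bf Volume deficits and generalized centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of O'Hara's theorem that, for every real $\alpha$, a body in $\mathbb{R}^m$ has an $r^{\alpha-m}$-center and all such centers lie in the minimal unfolded region. As in the original theorem, an exterior cone condition is assumed for the existence when $\alpha\le0$.
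We write the potential, renormalized or not, as a constant minus the integral of a non-negative continuous function that does not depend on $\alpha$, taken against a power weight.
The theorem then follows from Fatou's lemma and one reflection.
We also give short proofs of the extremeness of balls, the two uniqueness theorems, and the limits of centers as $\alpha\to\pm\infty$.
\end{abstract}

\section{Introduction}

Let $\Om$ be a body in $\RR^m$ $(m\ge2)$ and let $\a$ be a real number. The integral
\[
V^{(\a)}_\Om(x)=\int_\Om|x-y|^{\an}\,dy
\]
diverges at interior points when $\a\le0$, and is then replaced by its finite part. O'Hara \cite{O1} named the points where this function takes its extreme value the {\em $r^\an$-centers} of $\Om$. They include the centroid and the radial centers of convex bodies studied by Moszy\'nska \cite{M}.

His main theorem (\cite[Theorem 3.5]{O1}) says that centers exist for every $\a$, under an exterior cone condition if $\a\le0$, and that they lie in the {\em minimal unfolded region} of $\Om$. For convex bodies this region was introduced independently, as the {\em heart}, in \cite{BMS}.

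The original proof of existence needs the continuity of the potential. It then uses projection onto the convex hull when $\a>0$, and estimates of the blow-up near $\partial\Om$ when $\a<0$ and when $\a=0$. The centers are located by the moving plane method, which is applied to derivatives computed by Stokes' theorem, with a separate argument at boundary points when $0<\a\le1$. The simplest treatment we know is that of Sakata (\cite{Sa1}, \cite[Section 2]{Sa2}). He removed the smoothness of $\partial\Om$, and located the centers by comparing the potential at a point and at its mirror image. His proof still uses the continuity of the singular integral, the projection and the blow-up estimates, and it handles ordinary and renormalized potentials separately.

We start instead from the quantity
\[
\delta(x,r)=\min\big\{\,|B_r(x)\setminus\Om|,\ |\Om\setminus B_r(x)|\,\big\},
\]
which we call the {\em volume deficit}. It is non-negative, bounded and continuous. We show that for every $\a$ the centers are the minimum points of
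\begin{equation}\label{def_D}
D_\a(x)=\int_0^\infty\delta(x,r)\,r^{\an-1}\,dr\ \in[0,+\infty],
\end{equation}
the minimum being taken over the interior of $\Om$ if $\a\le0$. This expression has no renormalization term, no change of sign at $\a=m$, and no logarithm at $\a=0$ or $\a=m$. Fatou's lemma gives a minimum point, so that the continuity, the projection and the blow-up estimates are all unnecessary. Folding $\Om$ decreases $\delta(\cdot,r)$ for each $r$, which locates the centers for all $\a$ at once. The complete proof of the main theorem consists of Theorems \ref{thm_formula} and \ref{thm_main}.

Next we prove the other principal results of \cite{O1} on centers. The extremeness of balls becomes the inequality $D_\a\ge0$, and the limits as $\a\to\pm\infty$ are read off from the support of $\delta(x,\cdot)$. The uniqueness for $\a\ge m+1$, and for convex bodies with $\a\le1$, comes from convexity as in \cite{M,O1}. Here too we avoid boundary integrals, and we do not quote the concavity theorem of \cite{HMP}.

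Several ingredients are borrowed. Formula \eqref{def_D} comes from the layer cake representation (\cite[Theorem 1.13]{LL}). Volumes of intersections with balls were used to regularize Riesz integrals by O'Hara and Solanes \cite{OS}. For $\a=m-1$, the difference between the potentials of a ball and of a set of the same volume occurs in the work of Fusco and Julin \cite{FJ}. The comparison of mirror points is the one in \cite[Proposition 2.24]{Sa2}. Our contribution is the use of $\delta$ as a common non-negative integrand for all exponents, and the shortening of the proofs. No result of the papers cited is assumed.

\medskip
{\bf Assumption and notation}.

By a {\em body} we mean a non-empty compact set $\Om$ that equals the closure of its interior $\Int$. No smoothness of $\partial\Om$ is required. We write $|Y|$ for the Lebesgue measure of $Y\subset\RR^m$, $\sigma$ for the surface measure of $S^{m-1}$, and $B_r(x)$ for the closed ball of radius $r$ about $x$. The number $a>0$ is defined by $|B_a(0)|=|\Om|$, and $B=B_a(0)$.

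\section{The $r^{\an}$-potential}

\subsection{Definition}

Put $\phi_\a(t)=t^\a/\a$ for $\a\ne0$ and $\phi_0(t)=\log t$.

\begin{definition}\rm (\cite{O1})
If $\a>0$, let $X_\a=\RR^m$ and let $V^{(\a)}_\Om$ be the integral in the introduction. If $\a\le0$, let $X_\a=\Int$ and
\[
V^{(\a)}_\Om(x)=\int_{\Om\setminus B_\e(x)}|x-y|^\an\,dy+\sigma(S^{m-1})\,\phi_\a(\e)\qquad(x\in X_\a),
\]
where $B_\e(x)\subset\Om$. Polar coordinates show that the value does not depend on $\e$.
\end{definition}

As in \cite{O2}, we normalize the potential by
\[
U^{(\a)}_\Om=\frac{V^{(\a)}_\Om}{m-\a}\quad(\a\ne m),\qquad
U^{(m)}_\Om(x)=-\int_\Om\log|x-y|\,dy .
\]
Its kernel is $k(r)=r^\an/(m-\a)$ if $\a\ne m$ and $k(r)=-\log r$ if $\a=m$. In both cases $k'(r)=-r^{\an-1}$.

\subsection{Expression by the volume deficit}

The volume deficit can be written as
\[
\delta(x,r)=\min\{|B_r(0)|,|\Om|\}-|\Om\cap B_r(x)|=|B\cap B_r(0)|-|\Om\cap B_r(x)| .
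\]
Hence it is continuous in $(x,r)$, and $0\le\delta\le|\Om|$.

\begin{theorem}\label{thm_formula}
For every $\a\in\RR$ and $x\in X_\a$, the number $D_\a(x)$ is finite and
\begin{equation}\label{key}
U^{(\a)}_\Om(x)=U^{(\a)}_B(0)-D_\a(x).
\end{equation}
\end{theorem}

\begin{proof}
Translate $\Om$ so that $x=0$. Put $f=\chi_B-\chi_\Om$, and take $R$ with $B\cup\Om\subset B_R(0)$. If $\a\le0$, then $f$ vanishes near $0$ and the renormalization terms of $B$ and $\Om$ cancel. So for every $\a$ the difference $U^{(\a)}_B(0)-U^{(\a)}_\Om(0)$ is the absolutely convergent integral $\int f(y)k(|y|)\,dy$. Since $\int f=0$, we may subtract $k(R)$ from the kernel. By Fubini's theorem the difference equals
\[
\int_{B_R(0)}f(y)\int_{|y|}^Rr^{\an-1}\,dr\,dy
=\int_0^R\bigg(\int_{B_r(0)}f(y)\,dy\bigg)r^{\an-1}\,dr .
\]
The integral in parentheses is $\delta(0,r)$, which is zero for $r\ge R$.
\end{proof}

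\section{The $r^\an$-centers}

\subsection{Definition and an example}

\begin{definition}\rm (\cite{O1})
An {\em $r^\an$-center} of $\Om$ is a maximum point of $U^{(\a)}_\Om$ on $X_\a$.
\end{definition}

Thus a center maximizes $V^{(\a)}_\Om$ if $\a<m$ and minimizes it if $\a>m$. By \eqref{key}, the centers are exactly the minimum points of $D_\a$ on $X_\a$.

\begin{example}\rm
Let $G$ be the centroid of $\Om$. Then
\[
\int_\Om|x-y|^2\,dy=|\Om|\,|x-G|^2+\int_\Om|G-y|^2\,dy,
\]
and so \eqref{key} gives
\begin{equation}\label{centroid}
D_{m+2}(x)=D_{m+2}(G)+\tfrac12|\Om|\,|x-G|^2 .
\end{equation}
\end{example}

\subsection{The minimal unfolded regions}

\begin{definition}\rm (\cite{O1})
For $v\in S^{m-1}$ and $b\in\RR$, say that $\Om$ {\em folds at $(v,b)$} if the reflection in the hyperplane $\{y\cdot v=b\}$ maps the cap $\{y\in\Om\,|\,y\cdot v>b\}$ into $\Om$. Put
\[
l_v=\inf\{s\,|\,\Om\mbox{ folds at $(v,b)$ for all }b\ge s\},\qquad
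Uf(\Om)=\bigcap_{v\in S^{m-1}}\{x\,|\,x\cdot v\le l_v\}.
\]
The set $Uf(\Om)$ is the {\em minimal unfolded region} of $\Om$.
\end{definition}

An empty cap folds trivially, so $l_v\le\max_{y\in\Om}y\cdot v$ and $Uf(\Om)$ is bounded.

\subsection{Existence and location of $r^\an$-centers}

The exterior cone condition of \cite{O1} is the following.

\smallskip
$(\ast)$ Each $z\in\partial\Om$ is the vertex of a truncated open cone of revolution contained in the complement of $\Om$.

\smallskip\noindent
The angle and the height of the cone may depend on $z$.

\begin{theorem}\label{thm_main}
Let $\Om$ be a body and $\a\in\RR$.
\begin{enumerate}
\item[{\rm(1)}] If $\a>0$, or if $\Om$ satisfies $(\ast)$, then $\Om$ has an $r^\an$-center.
\item[{\rm(2)}] Every $r^\an$-center of $\Om$ belongs to $Uf(\Om)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\delta(\infty,r)=\min\{|B_r(0)|,|\Om|\}$, which is the value of $\delta(x,r)$ for large $|x|$. For each $r$, the function $\delta(\cdot,r)$ is then continuous on the sphere $\RR^m\cup\{\infty\}$. By Fatou's lemma $D_\a$ is lower semicontinuous on this sphere, so it has a minimum point $c$. It remains to check that $c\in X_\a$.

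Take $x\in\Int$. Then $D_\a(x)<\infty$, and $\delta(x,r)<\delta(\infty,r)$ for all $r>0$. Hence $D_\a(c)<\infty$ and $c\ne\infty$. Now let $\a\le0$ and $z\in\RR^m\setminus\Int$. There is $C>0$ such that
\[
\delta(z,r)=|B_r(z)\setminus\Om|\ge Cr^m
\]
for all small $r$. This is clear if $z\notin\Om$, and follows from $(\ast)$ if $z\in\partial\Om$. As $r^{\a-1}$ is not integrable at $0$, we get $D_\a(z)=\infty$. Therefore $c\in\Int$.

\smallskip
(2) Suppose that $x$ is a center and that $x\cdot v>l_v$ for some $v$. Choose $b$ with
\[
l_v<b<x\cdot v,\qquad b\ne G\cdot v .
\]
Then $\Om$ folds at $(v,b)$. Let $x'$ be the mirror image of $x$ in $\{y\cdot v=b\}$. If $x\in\Int$, a neighbourhood of $x$ lies in the cap, and so $x'\in\Int$. Thus $x'\in X_\a$.

The points of $B_r(x)\setminus B_r(x')$ are nearer to $x$ than to $x'$, so they satisfy $y\cdot v>b$. The reflection therefore maps $\Om\cap B_r(x)\setminus B_r(x')$ into $\Om\cap B_r(x')\setminus B_r(x)$. It follows that
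\[
\delta(x',r)\le\delta(x,r)\qquad(r>0).
\]
Since $D_\a(x)\le D_\a(x')<\infty$, equality holds for almost every $r$. But then $D_{m+2}(x)=D_{m+2}(x')$, and \eqref{centroid} shows that $G$ is equidistant from $x$ and $x'$. This means $G\cdot v=b$, contrary to the choice of $b$.
\end{proof}

\begin{remark}\rm
Choosing the hyperplane to avoid $G$ saves us from proving that the part of $\Om$ left uncovered by the folding has positive volume. The relation between the centroid and the folding hyperplanes of a convex body is studied in \cite{BM}.
\end{remark}

\subsection{Extremeness of balls}

Put $r_x=\mbox{\rm dist}(x,\RR^m\setminus\Om)$ and $R_x=\max_{y\in\Om}|x-y|$. Comparison of volumes gives $r_x\le a\le R_x$. Since $\Om$ is closed, $|B_r(x)\setminus\Om|>0$ exactly when $r>r_x$. Since $\Int$ is dense in $\Om$, $|\Om\setminus B_r(x)|>0$ exactly when $r<R_x$. Hence
\begin{equation}\label{support}
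\delta(x,r)>0\iff r_x<r<R_x .
\end{equation}

Following \cite{O1}, let $Mm^{(\a)}(\Om)$ be the value at a center of $V^{(\a)}_\Om$ if $\a\ne m$, and of $U^{(m)}_\Om$ if $\a=m$. The next statement contains Proposition 3.7 of \cite{O1}, which is attributed there to Sakata.

\begin{theorem}
For every $\a$ and $x\in X_\a$ we have $U^{(\a)}_\Om(x)\le U^{(\a)}_B(0)$, with equality if and only if $\Om=B_a(x)$. Consequently, whenever $\Om$ has a center,
\[
Mm^{(\a)}(\Om)\le Mm^{(\a)}(B)\quad(\a\le m),\qquad
Mm^{(\a)}(\Om)\ge Mm^{(\a)}(B)\quad(\a>m),
\]
and equality holds exactly when $\Om$ is a ball.
\end{theorem}

\begin{proof}
We have $D_\a(x)\ge0$. By \eqref{support}, equality means $r_x=R_x$, that is, $\Om=B_a(x)$. So the first assertion follows from \eqref{key}. Applied to $B$ itself, it shows that $0$ is the center of $B$, and the second assertion follows.
\end{proof}

The companion inequality in \cite{O1} for the energy $\int_\Om V^{(\a)}_\Om$ is a case of a theorem of Carleman, and we do not discuss it.

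\subsection{Uniqueness of $r^\an$-centers}

\subsubsection{Arbitrary bodies $(\a\ge m+1)$}

\begin{theorem}{\rm(\cite[Theorem 3.15]{O1})}
If $\a\ge m+1$, every body has exactly one $r^\an$-center.
\end{theorem}

\begin{proof}
A center exists by Theorem \ref{thm_main}. Let $x\ne x'$ be two centers with midpoint $c$. For $y$ off the line through them, hence for almost every $y$, we have $|c-y|<\frac12(|x-y|+|x'-y|)$. As $t^\an$ is convex and strictly increasing, $V^{(\a)}_\Om(c)<\frac12\big(V^{(\a)}_\Om(x)+V^{(\a)}_\Om(x')\big)$. This contradicts minimality.
\end{proof}

\subsubsection{Convex bodies $(\a\le1)$}

We first exclude boundary points. This was done in \cite{H} for smooth convex bodies and $\a=1$. For $0<\a\le1$ it is done in \cite{O1,Sa3} by showing that a directional derivative is infinite at the boundary. The following argument needs no such estimate.

\begin{lemma}\label{lem_interior}
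Every $r^\an$-center of a convex body is an interior point.
\end{lemma}

\begin{proof}
We may assume $\a>0$. Suppose $0\notin\Int$; we show that $0$ is not a center.

The convex cone $K=\{w\,|\,w\cdot y\ge0\mbox{ for all }y\in\Om\}$ meets $\Int$. Otherwise the separation theorem for disjoint convex sets gives $u\ne0$ with $u\cdot y\ge u\cdot w$ for all $y\in\Om$ and $w\in K$. Taking $w=0$ shows $u\in K$, and then $w=tu$ with $t\to\infty$ gives a contradiction.

Fix $z\in K\cap\Int$ and $\e>0$ with $B_\e(z)\subset\Int$; note that $|z|>\e$. Write $k=k_1+k_2$ with $k_1(r)=k(\max\{r,\e\})$, and let $U^{(\a)}_\Om=U_1+U_2$ be the corresponding decomposition. The kernel $k_2$ is non-negative and vanishes for $r\ge\e$. If $y\in\Om\cap B_\e(0)$ and $0\le t\le1$, then $y+tz=(1-t)y+t(y+z)\in\Om$. Hence
\[
U_2(tz)=\int_{\Om-tz}k_2(|y|)\,dy\ge\int_{\Om\cap B_\e(0)}k_2(|y|)\,dy=U_2(0).
\]
The kernel $k_1$ is Lipschitz on bounded intervals, so dominated convergence gives
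\[
\frac{d}{dt}U_1(tz)\Big|_{t=0}=\int_{\Om\setminus B_\e(0)}|y|^{\an-2}\,(y\cdot z)\,dy .
\]
The integrand is non-negative, and positive near $y=z$. Thus $U^{(\a)}_\Om(tz)>U^{(\a)}_\Om(0)$ for small $t>0$.
\end{proof}

\begin{theorem}{\rm(\cite[Theorem 3.12]{O1})}
If $\a\le1$, every convex body has exactly one $r^\an$-center, and it lies in the interior.
\end{theorem}

\begin{proof}
Supporting half-spaces give $(\ast)$, so a center exists. All centers are interior by Lemma \ref{lem_interior}. For $x\in\Int$, the radial function $\rho_x(v)=\max\{t\,|\,x+tv\in\Om\}$ is positive and continuous on $S^{m-1}$, and polar coordinates give
\[
V^{(\a)}_\Om(x)=\int_{S^{m-1}}\phi_\a(\rho_x)\,d\sigma,\qquad
m|\Om|=\int_{S^{m-1}}\rho_x^{\,m}\,d\sigma .
\]
Let $x\ne x'$ be two centers with midpoint $c$. Convexity of $\Om$ gives $\rho_c\ge\frac12(\rho_x+\rho_{x'})$. The function $\phi_\a$ is concave and strictly increasing, so strict inequality at any $v$ would make $V^{(\a)}_\Om(c)$ exceed the maximum. Hence $\rho_c=\frac12(\rho_x+\rho_{x'})$. But $\rho_x\ne\rho_{x'}$ in the direction of $x'-x$, and $t^m$ is strictly convex. Therefore
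\[
m|\Om|=\int_{S^{m-1}}\rho_c^{\,m}\,d\sigma<\frac12\int_{S^{m-1}}\big(\rho_x^{\,m}+\rho_{x'}^{\,m}\big)\,d\sigma=m|\Om|,
\]
which is absurd.
\end{proof}

The last step is the familiar argument for the equality case of the dual Brunn--Minkowski inequality in Lutwak's theory of dual mixed volumes \cite{L}.

\subsection{Asymptotic behavior of $r^\an$-centers as $\a\to\pm\infty$}

A {\em min-max point} of $\Om$ is a minimum point of $x\mapsto R_x$, and a {\em max-min point} is a maximum point of $x\mapsto r_x$. The min-max point is unique, because the intersection of two distinct balls of equal radius lies in a smaller ball.

\begin{theorem}{\rm(\cite[Theorem 3.23]{O1})}
\begin{enumerate}
\item[{\rm(1)}] As $\a\to+\infty$, the $r^\an$-center tends to the min-max point.
\item[{\rm(2)}] Any limit of $r^{\a_i-m}$-centers with $\a_i\to-\infty$ is a max-min point. If $\Om$ satisfies $(\ast)$ and has only one max-min point, then the set of $r^\an$-centers tends to that point in the Hausdorff distance as $\a\to-\infty$.
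\end{enumerate}
\end{theorem}

\begin{proof}
All centers lie in the bounded set $Uf(\Om)$. So it suffices to identify the limit $c$ of a convergent sequence of $r^{\a_i-m}$-centers $c_i$ with $\a_i\to+\infty$ in case (1), and $\a_i\to-\infty$ in case (2). Suppose that $c$ is not of the asserted kind.

In case (1), take $x$ with $R_x<R_c$, and put $s=R_x$ and $J=(R_x,R_c)$. In case (2), take $x$ with $r_x>r_c$, so that $x\in\Int$, and put $s=r_x$ and $J=(r_c,r_x)$. In both cases $J\subset(r_c,R_c)$, since $r_c\le a\le R_x$ and $r_x\le a\le R_c$.

Put $p_i=\a_i-m-1$. For large $i$ we have $x\in X_{\a_i}$, and $(r/s)^{p_i}\le1$ whenever $r_x<r<R_x$. By \eqref{support},
\[
\int_J\delta(c_i,r)\Big(\frac rs\Big)^{p_i}dr\le s^{-p_i}D_{\a_i}(c_i)\le s^{-p_i}D_{\a_i}(x)\le|\Om|\,R_x .
\]
On the other hand, for each $r\in J$ we have $\delta(c_i,r)\to\delta(c,r)>0$ and $(r/s)^{p_i}\to\infty$. This contradicts Fatou's lemma.
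\end{proof}

\begin{thebibliography}{HMP}

\bibitem[BM]{BM} L.~Brasco, R.~Magnanini, The heart of a convex body, in: Geometric Properties for Parabolic and Elliptic PDE's, Springer INdAM Series 2 (2013), 49--66.

\bibitem[BMS]{BMS} L.~Brasco, R.~Magnanini, P.~Salani, The location of the hot spot in a grounded convex conductor, Indiana Univ. Math. J. 60 (2011), 633--660.

\bibitem[FJ]{FJ} N.~Fusco, V.~Julin, A strong form of the quantitative isoperimetric inequality, Calc. Var. Partial Differential Equations 50 (2014), 925--937.

\bibitem[H]{H} I.~Herburt, Location of radial centres of convex bodies, Adv. Geom. 8 (2008), 309--313.

\bibitem[HMP]{HMP} I.~Herburt, M.~Moszy\'nska, Z.~Peradzy\'nski, Remarks on radial centres of convex bodies, Math. Phys. Anal. Geom. 8 (2005), 157--172.

\bibitem[LL]{LL} E.~H.~Lieb, M.~Loss, Analysis, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem[L]{L} E.~Lutwak, Dual mixed volumes, Pacific J. Math. 58 (1975), 531--538.

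\bibitem[M]{M} M.~Moszy\'nska, Looking for selectors of star bodies, Geom. Dedicata 81 (2000), 131--147.

\bibitem[O1]{O1} J.~O'Hara, Renormalization of potentials and generalized centers, Adv. Appl. Math. 48 (2012), 365--392; arXiv:1008.2731.

\bibitem[O2]{O2} J.~O'Hara, Uniqueness of centers of nearly spherical bodies, arXiv:2103.07685.

\bibitem[OS]{OS} J.~O'Hara, G.~Solanes, Regularized Riesz energies of submanifolds, Math. Nachr. 291 (2018), 1356--1373.

\bibitem[Sa1]{Sa1} S.~Sakata, Movement of centers with respect to various potentials, Trans. Amer. Math. Soc. 367 (2015), 8347--8381.

\bibitem[Sa2]{Sa2} S.~Sakata, Geometric estimation of a potential and cone conditions of a body, arXiv:1603.02937.

\bibitem[Sa3]{Sa3} S.~Sakata, Stationary radial centers and characterization of convex polyhedrons, arXiv:1603.08324.

\end{thebibliography}

\end{document}
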